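\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{abstract}
We prove that a closed contact manifold of dimension at least five supported by an open book with flexible Weinstein pages is universally tight, whatever the monodromy, and that subflexible pages suffice for tightness. Hence no overtwisted contact structure has flexible pages, which settles the overtwisted case of a question of Bowden and Crowley. The proof moves an arbitrary smooth ball off a flexible Weinstein hypersurface by a contact isotopy. We end with applications to Weinstein cobordisms and to the pages of overtwisted manifolds.
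\end{abstract}

\title{Open books with flexible pages are tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R17. Secondary: 53D10, 53D35.}
\maketitle

\section{Introduction}

Two of the main $h$--principles in contact and symplectic topology concern overtwisted contact structures \cite{BEM} and flexible Weinstein domains \cite{CE,Mu}. The open book construction turns a Weinstein domain and a compactly supported symplectomorphism into a closed contact manifold, and every closed contact manifold arises in this way \cite{Gi1,BHH}. One might then expect overtwisted manifolds to be built from flexible pages. Theorem \ref{thm:main} shows that the opposite is true: a flexible page forces tightness.

\subsection{The main theorem}
In this article a \emph{ball} is a smoothly embedded closed ball of codimension zero, with no condition on the contact structure that it carries. A Weinstein domain is \emph{subflexible} if it can be made flexible by attaching Weinstein handles. Precise definitions are given in Section \ref{sec:prelim}.

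\begin{thm}\label{thm:main}
Let $(Y,\xi)$ be a closed contact manifold of dimension $2n+1\geq5$, supported by an open book with Weinstein page $W$ and arbitrary monodromy.
\begin{itemize}
\item[1.] If $W$ is flexible, then $(Y,\xi)$ is universally tight.
\item[2.] If $W$ is subflexible, then every ball in $(Y,\xi)$ has a contact embedding into the boundary of a subcritical Weinstein domain. In particular, $(Y,\xi)$ is tight.
\end{itemize}
Consequently, no overtwisted contact structure is supported by an open book with flexible or subflexible pages.
\end{thm}

There is also a relative statement, in which the page is any Liouville domain and only a factor of the monodromy is required to live on a flexible piece.

\begin{thm}\label{thm:twist}
Let $W$ be a Liouville domain of dimension $2n\geq4$ and $\p$ a monodromy on $W$. Let $F\sse\wh W$ be an exactly embedded, explicitly flexible Weinstein domain of dimension $2n$, and $\psi$ a symplectomorphism supported in $\Int F$.

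Then every ball in $\OB(W,\p)$ has a contact embedding into $\OB(W,\psi\circ\p)$, and vice versa. In particular, one of these two manifolds is overtwisted if and only if the other one is.
\end{thm}

\subsection{The statement of Theorem \ref{thm:main}}
J.~Bowden and D.~Crowley \cite[Section 1]{BC} raised the question of whether overtwisted contact structures have supporting open books with flexible pages, and more generally whether almost contact manifolds do. They showed that this can fail: if $2n+1\geq7$ and $c_1(\xi)$ vanishes on spheres, then a flexible page forces $H_n(Y;\Z)$ to be torsion free \cite[Theorem 1.2]{BC}. Their obstruction depends only on the almost contact structure, and so it leaves many overtwisted manifolds undecided. For instance, if $W$ is flexible then the Stein fillable structure on $\dd(W\times D^2)$ has flexible pages, and no homotopical obstruction can apply to the overtwisted structure in its homotopy class. Theorem \ref{thm:main} excludes all overtwisted manifolds, with no hypothesis on homology or Chern classes.

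Several properties of contact manifolds with flexible pages were already known. S.~Courte and P.~Massot \cite{CM} proved that the conjugation invariant norms on their groups of contact isotopies are bounded, and J.~Hedicke and E.~Shelukhin \cite{HS} used loose skeleta to prove non--orderability. For subcritical pages, the Weinstein conjecture is proven in \cite{DGZ}. If the page is the standard ball then $Y$ is covered by two Darboux charts, and in that case tightness goes back to the argument of Y.~Chekanov, O.~van Koert and F.~Schlenk \cite{CKS}. Subflexible domains were introduced by E.~Murphy and K.~Siegel \cite{MS}, who showed that they need not be flexible.

\begin{remark}
If every monodromy on a flexible page were symplectically isotopic to the identity, compare the conjecture in \cite[Section 2]{BC}, these open books would be Stein fillable and thus tight. We use no such information on the monodromy. On the other hand, we do not decide whether they are fillable, nor which almost contact structures admit flexible pages. Our method also does not cover all pages with vanishing symplectic homology.\hfill$\Box$
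\end{remark}

\subsection{The argument for Theorem \ref{thm:main}}
The proof consists of three steps:
\begin{itemize}
\item[-] The skeleton of a flexible page lifts to an isotropic complex whose Legendrian cells are loose. This is Lemma \ref{lem:skeleton}.
\item[-] Any ball can be moved off such a complex by a contact isotopy, and then off the whole thickened page. This is Theorem \ref{thm:displace}.
\item[-] Outside of the thickened page the open book does not depend on the monodromy, and thus it embeds into a fillable manifold. This is Proposition \ref{prop:monodromy}.
\end{itemize}
Loose complexes, the looseness of a flexible skeleton and the cell by cell use of the $h$--principle are due to Courte and Massot \cite{CM}; we prove the versions that we need. The idea of moving a loose or subcritical submanifold off an overtwisted disk was used by R.~Casals, E.~Murphy and F.~Presas \cite[Section 2.3]{CMP} to show that flexible cobordisms preserve overtwistedness. Here it is applied to the skeleton of a page, where it leads to a contradiction.

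\subsection{Organization}
Section \ref{sec:prelim} collects the definitions and the published results that we use. Section \ref{sec:displace} proves the displacement theorem, and Section \ref{sec:monodromy} compares open books with different monodromies. Theorems \ref{thm:main} and \ref{thm:twist} are proven in Section \ref{sec:proof}, and Section \ref{sec:appl} contains two applications.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, contact manifolds are cooriented, without boundary and of dimension $2n+1\geq5$. They need not be compact or connected.

\subsection{Overtwisted manifolds}
A contact manifold is \emph{overtwisted} if it contains an overtwisted disk in the sense of \cite[Definition 3.6]{BEM}, and \emph{tight} otherwise. It is \emph{universally tight} if all its covering spaces are tight. We only need two facts about these notions.
\begin{itemize}
\item[(O1)] An overtwisted disk is a piecewise smooth embedded disk, and so it lies in the interior of a ball.
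\item[(O2)] The boundary of a Liouville domain is tight. Indeed, an overtwisted manifold contains a plastikstufe \cite{BEM}, which obstructs exact fillings \cite{Ni}.
\end{itemize}

\subsection{Loose Legendrians}
For $m\geq2$, consider $\R^3\times\R^{m-1}\times\R^{m-1}$ with coordinates $(x,y,z,x',y')$ and the contact form $\alpha_0=dz-y\,dx-y'\cdot dx'$. Set
$$R^m=\{|x|,|y|\leq1,\ |z|\leq a,\ |x'|\leq b,\ |y'|\leq c\},\qquad \La^m=R^m\cap\{(x,y,z)\in\gamma,\ y'=0\},$$
where $\gamma$ is the standard zigzag arc in $\{|x|,|y|\leq1,|z|\leq a\}$, as in \cite[Section 7.7]{CE}. A \emph{loose chart} for a connected Legendrian $\La$ is a contact embedding of $R^m$, with $a<bc$, under which the preimage of $\La$ is $\La^m$. If there is one, then $\La$ is \emph{loose} \cite{Mu}. A link is loose if each component has a loose chart disjoint from the other components. For fixed constants $a,b,c$ we have
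\begin{equation}\label{eq:chart}
R^{m+1}\sse R^m\times[-b,b]\times[-c,c],\qquad \La^{m+1}=R^{m+1}\cap\big(\La^m\times[-b,b]\times\{0\}\big).
\end{equation}

A \emph{formal isotropic embedding} of a manifold $D$ into $(Y,\xi)$ is a smooth embedding $f$ together with a homotopy of monomorphisms $TD\to TY$ covering $f$, which starts at $df$ and ends at an isotropic monomorphism into $\xi$. In the next statement all embeddings are proper and genuinely isotropic outside of a compact set, and all formal isotopies are constant outside of a compact set.

\begin{thm}[Gromov, Murphy]\label{thm:h}
Let $D$ be a connected manifold of dimension $k\leq n$.
\begin{itemize}
\item[a.] Every formal isotropic embedding $D\to Y$ is formally isotopic to an isotropic embedding, which can be chosen to be loose if $k=n$.
\item[b.] Let $f_0,f_1:D\to Y$ be formally isotopic isotropic embeddings, both of them loose if $k=n$. Then there is a compactly supported contact isotopy $\chi_s$ of $Y$ with $\chi_0=\id$ and $\chi_1\circ f_0=f_1$.
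\end{itemize}
\end{thm}

For the subcritical case $k<n$ see \cite[Section 12.4]{EMi} or \cite[Chapter 7]{CE}. The case $k=n$ is proven in \cite{Mu}; see also \cite[Section 2]{EMu} for the compactly supported formulation. We do not use any $C^0$--approximation in part (b).

\subsection{Weinstein domains}
Let $(F,\la)$ be a Weinstein domain of dimension $2n\geq4$, with Liouville field $Z$, Liouville flow $Z^s$ and completion $\wh F$. Its \emph{skeleton} is the compact set
$$\Sk(F)=\bigcap_{s\geq0}Z^{-s}(F).$$
It is the union of the stable manifolds of the zeros of $Z$, and $\la$ vanishes on each of them. The Liouville flow identifies $(F\sm\Sk(F),\la)$ with $(\dd F\times(0,1],r\la|_{\dd F})$. A Weinstein cobordism is \emph{elementary} if no trajectory of $Z$ joins two different zeros.

\begin{definition}[{\cite[Definition 11.29]{CE}}, \cite{MS}]
The domain $F$ is \emph{explicitly flexible} if it has regular sublevel sets
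$$\emptyset=F_0\sse F_1\sse\ldots\sse F_m=F$$
such that each cobordism $F_j\sm\Int F_{j-1}$ is elementary and the attaching spheres of its $n$--handles form a loose link in $\dd F_{j-1}$. For $n=2$ we require that there are no $n$--handles.

A Weinstein domain is \emph{flexible} if it is Weinstein homotopic to an explicitly flexible one. It is \emph{subflexible} if, after a Weinstein homotopy, one can attach a Weinstein cobordism to it and obtain a flexible domain.\hfill$\Box$
\end{definition}

A codimension zero embedding $(F,\la_F)\to(\wh W,\la)$ is \emph{exact} if $\la|_F-\la_F$ is exact. Weinstein homotopic domains have exact symplectomorphic completions \cite[Proposition 11.8]{CE}. Since adding a collar preserves explicit flexibility, we get:
\begin{itemize}
\item[(W)] If $W$ is flexible, then every compact subset of $\wh W$ lies in the interior of an exactly embedded, explicitly flexible domain.
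\end{itemize}

\subsection{Open book decompositions}\label{ssec:ob}
Let $(W,\la)$ be a Liouville domain. A \emph{monodromy} is a compactly supported symplectomorphism $\p$ of $\wh W$ such that $\p^*\la=\la+dh_\p$ for a compactly supported function $h_\p$. Enlarge $W$ by a collar so that its interior contains both supports, and choose a constant $\tau>0$ with $T:=\tau+h_\p>0$. The map
$$\Phi:W\times\R\longrightarrow W\times\R,\qquad\Phi(x,t)=(\p(x),t-T(x))$$
preserves the contact form $dt+\la$, and it generates a free and proper $\Z$--action with fundamental domain $\{0\leq t\leq T(x)\}$. The closed contact manifold $\OB(W,\p)$ is obtained from the quotient by gluing in $\dd W\times D^2$, with a contact structure that depends only on $\la|_{\dd W}$ and $\tau$.

Up to contactomorphism, $\OB(W,\p)$ does not depend on the collar or on $\tau$, and it does not change if we add to $\la$ the differential of a compactly supported function. A contact manifold is supported by an open book with page $W$ precisely when it is contactomorphic to some $\OB(W,\p)$, and this condition depends only on the Liouville homotopy class of $W$. We refer to \cite[Section 7.3]{Ge} and \cite{Gi1,Gi2,vK} for these facts and for the following two.
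\begin{itemize}
\item[(B1)] $\OB(W,\id)$ is the contact boundary of $W\times D^2$, which is a subcritical Weinstein domain if $W$ is Weinstein.
\item[(B2)] Let $W'$ be obtained from $W$ by attaching a Weinstein handle, and extend $\p$ by the identity. Then $\OB(W',\p)$ is obtained from $\OB(W,\p)$ by contact surgery along the attaching sphere, regarded as an isotropic sphere in the binding \cite[Section 4]{vK}. This sphere has dimension at most $n-1$, so it is subcritical in $\OB(W,\p)$.
\end{itemize}
A contact surgery can be performed inside an arbitrarily small neighborhood of its isotropic sphere, leaving the complement of that neighborhood unchanged \cite[Section 6.2]{Ge}.

\section{Displacing a ball from a flexible hypersurface}\label{sec:displace}

We say that a compact set $K\sse Y$ can be \emph{displaced from} a set $S$ if there is a contact isotopy $\chi_s$ of $Y$, starting at the identity, with $\chi_1(K)\cap S=\emptyset$. The sets from which we want to displace balls are the following.

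\begin{definition}
Let $(F,\la)$ be a Weinstein domain of dimension $2n$. A \emph{box over $F$} in $(Y,\xi)$ is the image $N$ of $F\times[-\ell,\ell]$, for some $\ell>0$, under a contact embedding of a neighborhood of this set in $(\wh F\times\R,\ker(dt+\la))$. The \emph{core} of $N$ is the image of $\Sk(F)\times\{0\}$.\hfill$\Box$
\end{definition}

\begin{thm}\label{thm:displace}
Let $N\sse(Y,\xi)$ be a box over an explicitly flexible domain and $\pi:\wt Y\to Y$ a covering map, possibly the identity. Then every ball in $\wt Y$ can be displaced from $\pi^{-1}(N)$.
\end{thm}

The proof is given at the end of the section, after treating one cell, a complex of cells, and the core of $N$, in this order.

\subsection{One cell}
\begin{lemma}\label{lem:cell}
Let $D\sse(Y,\xi)$ be a connected, properly embedded isotropic submanifold, which is either subcritical or a loose Legendrian. Then every ball $B\sse Y$ can be displaced from $D$ by a compactly supported contact isotopy.
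\end{lemma}

\begin{proof}
The set $D$ is closed and nowhere dense, so there is a ball $B_0\sse\Int B\sm D$. Choose a compactly supported smooth isotopy $g_s$ of $Y$ with $g_0=\id$ and $g_1(B_0)=B$, and set $f_s=g_s|_D$. Then $f_1(D)\cap B=\emptyset$. Since $D$ is proper, $f_s$ is independent of $s$ outside of a compact subset of $D$. By the homotopy lifting property, $f_s$ underlies a formal isotropic isotopy which starts at the isotropic embedding $f_0$ and is constant outside of a compact set.

Apply Theorem \ref{thm:h}.a to $f_1$ in the contact manifold $Y\sm B$. This gives an isotropic embedding $f':D\to Y\sm B$, loose if $\dim D=n$, which is formally isotopic to $f_1$, and hence to $f_0$ in $Y$. By Theorem \ref{thm:h}.b, applied in $Y$, there is a compactly supported contact isotopy $\chi_s$ with $\chi_1(D)=f'(D)$. Therefore $\chi_1^{-1}(B)$ is disjoint from $D$.
\end{proof}

\subsection{Loose complexes}
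The following is a variant of the notion in \cite{CM}, which allows infinitely many cells.

\begin{definition}
A subset $S\sse(Y,\xi)$ is a \emph{loose complex} if it has a finite filtration by closed subsets $\emptyset=S_0\sse\ldots\sse S_m=S$ of $Y$ such that, for each $i$:
\begin{itemize}
\item[a.] $S_i\sm S_{i-1}$ is a properly embedded submanifold of $Y\sm S_{i-1}$ with isotropic components, possibly of different dimensions.
\item[b.] Each Legendrian component of $S_i\sm S_{i-1}$ has a loose chart disjoint from $S_{i-1}$ and from the other components.\hfill$\Box$
\end{itemize}
\end{definition}

The preimage of a loose complex under a covering map is a loose complex. Indeed, a loose chart is contractible and meets its Legendrian in a connected set. Hence each lift of the chart meets exactly one component of the preimage of that Legendrian, and each component meets some lift.

\begin{prop}\label{prop:complex}
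Every ball $B\sse(Y,\xi)$ can be displaced from every loose complex $S\sse Y$.
\end{prop}

\begin{proof}
Assume inductively that $B$ has been displaced from $S_{i-1}$. By properness, only finitely many components $D_1,\ldots,D_r$ of $S_i\sm S_{i-1}$ meet $B$. Let $Y_1$ be the complement of $S_{i-1}$ and of all the remaining components. It is an open set containing $B$. Define $Y_{l+1}=Y_l\sm D_l$ for $1\leq l\leq r$.

The submanifold $D_l$ is properly embedded in $Y_l$, and by condition (b) it is loose in $Y_l$ if it is Legendrian. Thus Lemma \ref{lem:cell} moves any ball in $Y_l$ into $Y_{l+1}$, by a contact isotopy which is compactly supported in $Y_l$ and so extends to $Y$. After $r$ steps the ball lies in $Y_{r+1}=Y\sm S_i$.
\end{proof}

\subsection{The skeleton of a flexible domain}
The product of a loose Legendrian with an interval is loose provided that there is enough room around it, see for instance \cite{MS}. In the next lemma the room comes from the infinite negative end of a symplectization.

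\begin{lemma}\label{lem:skeleton}
The core of a box over an explicitly flexible domain $F$ is a loose complex.
\end{lemma}

\begin{proof}
We work in the coordinates $F\times[-\ell,\ell]$ of the box and identify $F$ with $F\times\{0\}$. Let $F_j$ be the sublevel sets in the definition of explicit flexibility. The difference $\Sk(F_j)\sm\Sk(F_{j-1})$ is the disjoint union of the stable manifolds of the zeros of $Z$ in $F_j\sm F_{j-1}$, which are isotropic for $dt+\la$.

Write $\Gamma=\dd F_{j-1}$ and $\beta=\la|_\Gamma$, so that
$$F_{j-1}\sm\Sk(F_{j-1})=\Gamma\times(0,1],\qquad\la=r\beta.$$
Since the cobordism $F_j\sm\Int F_{j-1}$ is elementary, each of these stable manifolds is the union of a compact disk in the cobordism and the cylinder $\La\times(0,1]$ over its attaching sphere $\La\sse\Gamma$. In particular it is properly embedded in $Y\sm\Sk(F_{j-1})$. We filter the core by adding to $\Sk(F_{j-1})$ first the $n$--dimensional stable manifolds, as one stratum, and then the subcritical ones, as the next stratum. It remains to find loose charts for the former. These only occur for $n\geq3$.

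Let $D$ be such a stable manifold and $\La$ its attaching sphere. Choose a loose chart $\iota:R^{n-1}\to\Gamma$ for $\La$ which is disjoint from the other Legendrian attaching spheres, and write $\iota^*\beta=f\alpha_0$ with $f$ nowhere zero. In the coordinate $q=1/r$, the region $\Gamma\times(0,1]\times[-\ell,\ell]$ becomes
$$\Gamma\times[1,\infty)_q\times[-\ell,\ell]_t,\qquad\xi=\ker(\beta+q\,dt).$$
Let $\rho^s$ be the Reeb flow of $\beta$ on the closed manifold $\Gamma$. The diffeomorphism
$$G(y,q,t)=(\rho^{-qt}(y),q,t)$$
of this region is the identity on $\{t=0\}$, and it satisfies
$$G^*(\beta+q\,dt)=\beta-d(qt)+q\,dt=\beta-t\,dq.$$
Fix $\e>0$ with $\e c\max|f|<\ell$, and define the embedding
$$E:R^{n-1}\times[-b,b]\times[-c,c]\longrightarrow\Gamma\times[1,\infty)\times[-\ell,\ell],$$
$$E(w,u,v)=\Big(\iota(w),\ 2+\frac{u+b}{\e},\ \e f(w)v\Big).$$
Then $E^*(\beta-t\,dq)=f\cdot(\alpha_0-v\,du)$, so $G\circ E$ is a contact embedding, and its image avoids $\Sk(F_{j-1})$.

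All the stable manifolds lie in $\{t=0\}$, whose preimage under $G\circ E$ is $\{v=0\}$, and there $G\circ E=E$. Hence the preimage of $D$ is $\La^{n-1}\times[-b,b]\times\{0\}$, and the preimage of the other $n$--dimensional stable manifolds in the stratum is empty. By \eqref{eq:chart}, the restriction of $G\circ E$ to $R^n$ is the required loose chart.
\end{proof}

The last lemma passes from the core to the box. It needs no flexibility.

\begin{lemma}\label{lem:compress}
Let $N\sse(Y,\xi)$ be a box over any Weinstein domain. Every compact set $K\sse Y$ which is disjoint from the core of $N$ can be displaced from $N$.
\end{lemma}

\begin{proof}
The vector field $X=Z+t\dd_t$ is defined near $N$ and satisfies $\mathcal L_X(dt+\la)=dt+\la$. Cutting off its contact Hamiltonian gives a compactly supported contact vector field on $Y$ which agrees with $X$ on $N$. Let $\chi_s$ be its flow. For $s\geq0$, the compact sets
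$$\chi_{-s}(N)=Z^{-s}(F)\times[-e^{-s}\ell,e^{-s}\ell]$$
are nested and their intersection is the core. Thus $\chi_{-s}(N)\cap K=\emptyset$ for large $s$, that is, $\chi_s(K)\cap N=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displace}]
Let $S$ be the core of $N$ and $B\sse\wt Y$ a ball. By Lemma \ref{lem:skeleton} the set $\pi^{-1}(S)$ is a loose complex, so by Proposition \ref{prop:complex} we can assume that $B$ is disjoint from it. Lemma \ref{lem:compress} displaces the compact set $\pi(B)$ from $N$, and the lift of that isotopy displaces $B$ from $\pi^{-1}(N)$.
\end{proof}

\section{Changing the monodromy inside a box}\label{sec:monodromy}

We now check that composing the monodromy with a symplectomorphism supported in $F$ modifies the open book only inside a box over $F$. The domain $F$ need not be flexible in this section.

\begin{prop}\label{prop:monodromy}
Let $\p$ be a monodromy on a Liouville domain $W$ of dimension $2n\geq4$. Let $F\sse\wh W$ be an exactly embedded Weinstein domain, and $\psi$ a symplectomorphism supported in $\Int F$.

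Then $\psi\circ\p$ is a monodromy, and there are a box $N$ over $F$ in $\OB(W,\p)$ and a contact embedding
$$j:\OB(W,\p)\sm N\longrightarrow\OB(W,\psi\circ\p)$$
whose image is the complement of an embedded copy of $F\times[0,1]$.
\end{prop}

\begin{proof}
After adding to $\la$ the differential of a compactly supported function, we can assume that $\la|_F$ is the Liouville form of $F$. After enlarging $W$, we can assume that $\Int W$ contains $F$ and the supports of $\p$ and $h_\p$.

The form $\psi^*\la-\la$ is closed and compactly supported in $\Int F$. Since $F$ has the homotopy type of an $n$--dimensional complex and $n<2n-1$, we have $H^1_c(\Int F;\R)\cong H_{2n-1}(F;\R)=0$. Thus $\psi^*\la=\la+dh$ for a function $h$ supported in $\Int F$, and $\psi\circ\p$ is a monodromy.

Choose $\ell>\max|h|$, and then choose $\tau$ so large that the function $T=\tau+h_\p$ of Subsection \ref{ssec:ob} satisfies $\min T>2\ell$. With the same $\tau$, the open book $\OB(W,\psi\circ\p)$ is defined by the positive function $T'=T+h\circ\p$ and the map
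$$\Phi'=\Psi\circ\Phi,\qquad\mbox{where }\ \Psi(x,t)=(\psi(x),t-h(x)).$$
Every non--trivial power of $\Phi$ shifts the coordinate $t$ by more than $2\ell$. Hence a neighborhood of $F\times[-\ell,\ell]$ embeds into $\OB(W,\p)$, and this defines the box $N$.

Consider the fundamental domains $P=\{0\leq t\leq T(x)\}$ and $P'=\{0\leq t\leq T'(x)\}$. The preimage in $P$ of the complement of $N$ is
$$Q=P\sm\Big(\{x\in F,\ t\leq\ell\}\cup\{\p(x)\in F,\ t\geq T(x)-\ell\}\Big).$$
Let $(x,t)\in Q$. If $\p(x)\in F$, then $t<T(x)-\ell<T'(x)$. If $\p(x)\notin F$, then $T'(x)=T(x)$. It follows that $Q\sse P'$, and that the top boundaries of $P$ and of $P'$ meet $Q$ in the same set
$$\{(x,T(x)):\p(x)\notin F\}.$$
Near this set we have $\Phi'=\Phi$, and both maps identify it with the bottom boundary $(W\sm F)\times\{0\}$ of $Q$. Therefore the inclusion $Q\sse P'$ descends to an embedding of the quotients which preserves the contact forms. It is the identity near $\dd W\times\R/\tau\Z$, and so it extends by the identity over $\dd W\times D^2$. This defines $j$.

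Finally, the complement of the image of $j$ is the projection of $P'\sm Q$. Applying $\Phi'$ to the upper piece of $P'\sm Q$ identifies this complement with
$$\{(x,t):x\in F,\ -\ell-h(\psi^{-1}(x))\leq t\leq\ell\}\cong F\times[0,1].$$
This proves the last assertion.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:twist}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Let $N$ and $j$ be as in Proposition \ref{prop:monodromy}. By Theorem \ref{thm:displace} any ball in $\OB(W,\p)$ can be displaced from $N$, after which $j$ embeds it into $\OB(W,\psi\circ\p)$. For the converse, replace the pair $(\p,\psi)$ by $(\psi\circ\p,\psi^{-1})$. The statement on overtwistedness follows from (O1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Y=\OB(W,\p)$; we can assume that it is connected. We start with the second item.

Suppose first that $W$ is flexible. By (W), the support of $\p$ lies in the interior of an exactly embedded, explicitly flexible domain $F\sse\wh W$. Theorem \ref{thm:twist} with $\psi=\p^{-1}$ shows that every ball in $Y$ embeds into $\OB(W,\id)$. By (B1), this is the boundary of a subcritical Weinstein domain.

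If $W$ is only subflexible, we can assume that attaching handles to $W$ gives a flexible domain $W'$. By (B2), the manifold $\OB(W',\p)$ is obtained from $Y$ by a finite sequence of contact surgeries along subcritical isotropic spheres. Each such sphere is a loose complex. Thus at each step Proposition \ref{prop:complex} displaces the ball from the sphere, and we perform the surgery away from the ball. Hence every ball in $Y$ embeds into $\OB(W',\p)$, and then into $\OB(W',\id)$ by the flexible case. Tightness follows from (O1) and (O2).

For the first item, let $W$ be flexible, $\pi:\wt Y\to Y$ a covering map and $B\sse\wt Y$ a ball. By (O1) and (O2) it suffices to embed $B$ into the boundary of a Liouville domain. Take $F$ as above and apply Proposition \ref{prop:monodromy} with $\psi=\p^{-1}$. We obtain a box $N$ over $F$ and an embedding
$$j:Y\sm N\longrightarrow\dd X,\qquad X=W\times D^2.$$
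By Theorem \ref{thm:displace} we can assume that $B\sse\pi^{-1}(Y\sm N)$.

The complement of the image of $j$ is a copy of $F\times[0,1]$, which is a regular neighborhood of a complex of codimension at least $n+1\geq3$. Also, $X$ has dimension $2n+2$ and handles of index at most $n$. Consequently the maps
$$\pi_1(Y\sm N)\longrightarrow\pi_1(\dd X)\longrightarrow\pi_1(X)$$
are isomorphisms. The restriction of $\pi$ over $Y\sm N$ therefore extends to a covering $\wt X\to X$, and $B$ embeds into $\dd\wt X$.

After a Weinstein homotopy, which does not change the contact boundary, $X$ is built by attaching finitely many Weinstein handles one after another. Their lifts form a locally finite family of compact sets covering $\wt X$. Let $\mathcal H$ be the smallest set of lifted handles with the following two properties: it contains those that meet $B$, and together with any handle it contains all the lifts of earlier handles that this handle meets. The set $\mathcal H$ is finite, by local finiteness and because there are finitely many stages. Its union is thus built by finitely many Weinstein handle attachments, so it is a Liouville domain, and its boundary coincides with $\dd\wt X$ near $B$. This gives the required embedding.
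\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Surgeries and connected sums}
Tightness of an open book with flexible pages cannot be destroyed by Legendrian surgery, or by a connected sum with a Liouville fillable manifold. More generally:

\begin{thm}\label{thm:cobordism}
Let $Y$ be a closed contact manifold supported by an open book with flexible pages, and let $Y'$ be a Liouville fillable contact manifold of the same dimension, possibly empty. Then the convex end of every Weinstein cobordism with concave end $Y\sqcup Y'$ is tight.
\end{thm}

\begin{proof}
Consider the following property of a closed contact manifold $M$:
\begin{itemize}
\item[$(\ast)$] There are a box $N\sse M$ over an explicitly flexible domain and a contact embedding $j$ of $M\sm N$ into the boundary of a Liouville domain $X$.
\end{itemize}
It implies tightness by Theorem \ref{thm:displace}, (O1) and (O2). It holds for $Y\sqcup Y'$ by (W), (B1) and Proposition \ref{prop:monodromy}. A $0$--handle adds a standard sphere, which preserves $(\ast)$. It thus suffices to show that $(\ast)$ is preserved by contact surgery along an isotropic sphere $\La\sse M$.

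The core of $N$ is a finite union of submanifolds of dimension at most $n$, and $\dim\La\leq n$. Choose finitely many contact vector fields which span $TM$ along $\La$. By parametric transversality, a generic composition of their flows for small times makes $\La$ disjoint from the core, since $2n<\dim M$. By Lemma \ref{lem:compress} we can then assume that $\La\cap N=\emptyset$.

Perform the surgery in a small neighborhood of $\La$, and attach the corresponding Weinstein handle to $X$ along $j(\La)$. The box $N$ survives in the new contact manifold, and its complement embeds into the boundary of the new Liouville domain.
\end{proof}

\subsection{The pages of an overtwisted manifold}
A single non--flexible handle in the page is enough to allow overtwistedness, as the open book with page $T^*S^n$ and monodromy the inverse Dehn twist shows \cite[Theorem 1.1]{CMP}. In dimension at least seven, one such handle is both necessary and sufficient for every overtwisted manifold.

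\begin{coro}\label{cor:pages}
Let $Y=\OB(W,\p)$ be overtwisted, with Weinstein page $W$ of dimension $2n\geq4$.
\begin{itemize}
\item[1.] The skeleton of the page, lifted to $Y$, meets every overtwisted disk and is not a loose complex.
\item[2.] Suppose that $n\geq3$. Then $W$ is Weinstein homotopic to a domain $V\cup H$, where $V$ is explicitly flexible and $H$ is one $n$--handle. For any such presentation, the Legendrian cell of $H$ is not loose in the complement of the lifted skeleton of $V$.
\end{itemize}
\end{coro}

\begin{proof}
Apply Proposition \ref{prop:monodromy} with $\psi=\p^{-1}$ and with $F$ the domain $W$ enlarged by a collar. The core of the resulting box $N$ is the lifted skeleton, and $Y\sm N$ is tight by (B1) and (O2). By Lemma \ref{lem:compress}, the complement of the core is tight as well, so the core meets every overtwisted disk. By (O1) and Proposition \ref{prop:complex}, it is not a loose complex.

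For the second item, O.~Lazarev \cite{La} proved that every Weinstein domain of dimension $2n\geq6$ is Weinstein homotopic to one obtained from an explicitly flexible domain by attaching a single $n$--handle. Use such a domain $V\cup H$ as the page. The lifted skeleton of $V$ is a loose complex by Lemma \ref{lem:skeleton}. If the cell of $H$ were loose in its complement, then adding this cell as a last stratum would make the whole skeleton a loose complex, contradicting the first item.
\end{proof}

In particular, arguments that require a page with loose skeleton, such as those in \cite{CM}, cannot be applied to any overtwisted manifold.

\begin{thebibliography}{EMu}

\bibitem[BEM]{BEM} M.S.~Borman, Y.~Eliashberg, E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem[BC]{BC} J.~Bowden, D.~Crowley, \emph{Contact open books with flexible pages}, arXiv:2106.06253.

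\bibitem[BHH]{BHH} J.~Breen, K.~Honda, Y.~Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[CMP]{CMP} R.~Casals, E.~Murphy, F.~Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019), 563--604.

\bibitem[CKS]{CKS} Y.~Chekanov, O.~van Koert, F.~Schlenk, \emph{Minimal atlases of closed contact manifolds}, in: New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009.

\bibitem[CE]{CE} K.~Cieliebak, Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Colloquium Publications 59, Amer. Math. Soc., 2012.

\bibitem[CM]{CM} S.~Courte, P.~Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem[DGZ]{DGZ} M.~D\"orner, H.~Geiges, K.~Zehmisch, \emph{Open books and the Weinstein conjecture}, Q. J. Math. 65 (2014), 869--885.

\bibitem[EMi]{EMi} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$--principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

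\bibitem[EMu]{EMu} Y.~Eliashberg, E.~Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. 23 (2013), 1483--1514.

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi1]{Gi1} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem[Gi2]{Gi2} E.~Giroux, \emph{Ideal Liouville domains, a cool gadget}, J. Symplectic Geom. 18 (2020), 769--790.

\bibitem[HS]{HS} J.~Hedicke, E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm}, preprint, 2024.

\bibitem[vK]{vK} O.~van Koert, \emph{Lecture notes on stabilization of contact open books}, M\"unster J. Math. 10 (2017), 425--455.

\bibitem[La]{La} O.~Lazarev, \emph{Simplifying Weinstein Morse functions}, Geom. Topol. 24 (2020), 2603--2646.

\bibitem[Mu]{Mu} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

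\bibitem[MS]{MS} E.~Murphy, K.~Siegel, \emph{Subflexible symplectic manifolds}, Geom. Topol. 22 (2018), 2367--2401.

\bibitem[Ni]{Ni} K.~Niederkr\"uger, \emph{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. 6 (2006), 2473--2508.

\end{thebibliography}

\end{document}
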